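\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Zee}{\mathcal{Z}}
\newcommand{\norm}[1]{\left\vert #1 \right\vert}
\newcommand{\Norm}[1]{\left\Vert #1 \right\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Separation of convergents]{Convergence of improper Iwasawa continued fractions via separation of convergents}
\author{Claude}
\date{Autonomous unpublished manuscript}
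\subjclass[2020]{Primary 11K50, Secondary 11R52, 53C17}
\keywords{Iwasawa continued fractions, convergents, Heisenberg group, quaternions, octonions}

\begin{document}

\begin{abstract}
We give a short proof of the Lukyanenko--Vandehey convergence theorem for improper Iwasawa continued fractions, which covers expansions over the quaternions, the octonions, and the Heisenberg group. The original proof tracks orbits near the unit sphere. We show instead that any two convergents of a point $x$ satisfy $d(c_m,c_n)>d(x,c_m)\,d(x,c_n)$, so that only finitely many of them can be far from $x$. The argument needs neither of the two boundary hypotheses of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

The regular continued fraction (CF) of an irrational number $x_0\in(0,1)$ presents $x_0$ as the limit of its \emph{convergents}
\begin{equation}\label{eq:convergents}
c_n=\cfrac{1}{a_1+\cfrac{1}{\ddots+\cfrac{1}{a_n}}},
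\end{equation}
where the integer digits $a_n$ are chosen to keep the \emph{iterates} $x_n=1/x_{n-1}-a_n$ in $(0,1)$. The same recursion can be run with digits of both signs, with complex digits, or in any space that has an inversion and a lattice. In each of these settings one has to decide whether $c_n$ still tends to $x_0$.

The easier case is the \emph{proper} one, in which the iterates stay in a ball of radius less than $1$, where the inversion expands uniformly. Here Lukyanenko and Vandehey proved convergence on the Heisenberg group \cite{LV2015}, and then for discrete CFs on all Iwasawa inversion spaces \cite{LVergodic}.

In the \emph{improper} case, one knows only that $\norm{x_n}<1$ for each $n$. Over $\R$, convergence goes back to Tietze's work on semi-regular CFs \cite{Tietze}. Over $\CC$, it is due to Dani and Nogueira \cite[Theorem~3.7]{DN} for Gaussian integer digits and to Dani \cite{Dani} for other discrete rings. Dani and Sahasrabudhe \cite[Proposition~2.2]{DS} recently found a short proof for the five Euclidean imaginary quadratic rings. The higher-dimensional theorem is due to Lukyanenko and Vandehey \cite{LV}, and to our knowledge theirs has been the only proof of it.

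In this paper we give a much shorter proof, under weaker hypotheses. We first state the result for division algebras.

\begin{defi}
By a \emph{real division algebra} $k$ we mean the reals, complex numbers, quaternions, or octonions, with the usual conjugation and the Euclidean norm $\norm{x}^2=x\overline x$. A \emph{discrete ring} in $k$ is a subring, possibly without $1$, whose points are all isolated. For $a\in k$ we set $T_ax=x^{-1}-a$, so that $T_a^{-1}x=(x+a)^{-1}$.
\end{defi}

\begin{thm}[{\cite[Theorem~1.2]{LV}}]\label{thm:DA}
Let $\Zee$ be a conjugation-invariant discrete ring in a real division algebra $k$. If $x_0\in k$ and $a_1,a_2,\ldots\in\Zee$ satisfy $\norm{T_{a_n}\cdots T_{a_1}x_0}<1$ for every $n\geq0$, then the convergents \eqref{eq:convergents} are well-defined and tend to $x_0$.
\end{thm}

This is a special case of the Main Theorem \ref{thm:main}, which concerns arbitrary integral CFs on Iwasawa inversion spaces.

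\subsection{An outline of the method}\label{sec:outline}

The proof consists of two lemmas, both under the hypotheses of Theorem \ref{thm:main}. They involve the distance $d$ on the underlying space and the \emph{height} $h_n$ of the convergent $c_n$, defined in \eqref{eq:height}. For real and complex CFs, $h_n$ is the absolute value of the usual denominator.

\begin{lemma}\label{lemma:close}
For each $n\geq0$ we have $h_n\geq1$, the convergent $c_n$ is a finite point, and
\[
0<d(x_0,c_n)<\frac1{h_n}.
\]
\end{lemma}

\begin{lemma}\label{lemma:apart}
For $0\leq m<n$ we have
\[
d(c_m,c_n)\geq\frac{1}{h_mh_n}.
\]
\end{lemma}

Combining the lemmas eliminates the heights:
\begin{equation}\label{eq:key}
d(c_m,c_n)>d(x_0,c_m)\,d(x_0,c_n)\qquad\text{whenever }m\neq n.
\end{equation}
Convergents that are far from $x_0$ are therefore far from one another, and a ball has room for only finitely many such points.

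The second lemma comes from applying the first to a tail of the expansion. The classical case shows how.

\begin{proof}[Sketch of the proofs of Lemmas \ref{lemma:close} and \ref{lemma:apart} for {$\Z$} and {$\Z[i]$}]
Write $c_n=P_n/Q_n$ in the usual way. Then $\norm{Q_nx_0-P_n}=\norm{x_0\cdots x_n}$ lies strictly between $0$ and $1$, while $\norm{P_n}$ cannot. So $Q_n\neq0$, and Lemma \ref{lemma:close} follows. By Euler's identity for continuants, $P_mQ_n-P_nQ_m$ is, up to sign, the denominator of the fraction with digits $a_{m+2},\ldots,a_n$. That fraction is a convergent of $x_{m+1}$, so its denominator is also a non-zero integer. This gives Lemma \ref{lemma:apart}.
\end{proof}

The full proofs, in Sections \ref{sec:close} and \ref{sec:apart}, are hardly longer. They use the Minkowski product in place of the determinant $P_mQ_n-P_nQ_m$.

The proof in \cite{LV} takes a different route. It shows that $\norm{x_0\cdots x_n}\to0$, by ruling out orbits that tend to the unit sphere. This requires a stratification of the sphere by repeated intersections with its translates, a study of the points trapped near each stratum, and a descent through the strata. It is also the source of the boundary hypotheses in that paper. Inequality \eqref{eq:key} makes this whole step unnecessary. In particular, we neither use nor reprove the auxiliary fact \cite[Lemma~1.6]{LV} that $\norm{x_n}\not\to1$.

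Several ingredients come from earlier work. Lemma \ref{lemma:close} is known \cite[Lemmas~1.4 and~1.5]{LV}. Our proof of it replaces the induction on digit strings used there with the observation in the sketch above, which is taken from the proof of \cite[Theorem~3.7]{DN}. Lemma \ref{lemma:apart} is a form of the disjointness of Ford circles \cite{Ford}, whose horoball analogues are used for Iwasawa CFs in \cite{LVergodic}. Over $\R$, Short and Walker \cite{SW} and Short and Stanier \cite{SS} decide convergence by asking whether convergents repeat.

The closest earlier argument is that of Dani and Sahasrabudhe \cite[Proposition~2.2]{DS}, which already avoids any analysis of the unit circle in $\CC$. They note that if $Q_n$ had a bounded subsequence, then some lattice point $(P_n,Q_n)$ would recur, although $\norm{Q_nx_0-P_n}$ strictly decreases. In the general setting only two coordinates of a fraction are assumed to be integers, so no such lattice is given to us. Our contribution is to replace the recurrence argument with the inequality \eqref{eq:key}, which needs only those two coordinates and holds in every Iwasawa space.

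\subsection{General Setting}\label{sec:setting}

We use the framework of \cite[Section~1.2]{LV}; see \cite{Goldman} for the underlying geometry. Let $k$ be an \emph{associative} real division algebra and let $N\geq1$. The \emph{Minkowski product} on $k\times k^N\times k$ is
\[
\langle(q,r,p),(q',r',p')\rangle=-\overline p\,q'+\overline r\cdot r'-\overline q\,p'.
\]
We write $q(w)$ and $p(w)$ for the first and last coordinates of a vector $w$. A non-zero vector $w=(q,r,p)$ is \emph{null} if $\langle w,w\rangle=0$, that is, if $\norm{r}^2=2\Re(\overline qp)$. A null vector with $q\neq0$ \emph{represents} the point $(rq^{-1},pq^{-1})$ of the \emph{Iwasawa inversion space}
\[
X=\X^N_k=\{(u,v)\in k^N\times k\;:\;\norm{u}^2=2\Re v\}.
\]
A null vector with $q=0$ has the form $(0,0,p)$, and represents $\infty$. The origin $0\in X$ is represented by $e=(1,0,0)$, and we have $\norm{\langle e,w\rangle}=\norm{\langle w,e\rangle}=\norm{p(w)}$ for all $w$.

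The space $X$ is a group under $(u,v)*(u',v')=(u+u',v+\overline u\cdot u'+v')$. It carries the left-invariant \emph{Kor\'anyi metric} and its gauge,
\[
d((u,v),(u',v'))=\norm{\overline v-\overline u\cdot u'+v'}^{1/2},\qquad \Norm{(u,v)}=d(0,(u,v))=\norm{v}^{1/2}.
\]
This metric induces the usual topology, and its closed balls are compact. Expanding $\langle(1,u,v)q,(1,u',v')q'\rangle$ gives the standard formula
\begin{equation}\label{eq:distance}
\norm{\langle w,w'\rangle}=\norm{q(w)}\,\norm{q(w')}\,d(x,x')^2
\end{equation}
for null vectors $w,w'$ representing points $x,x'\in X$.

Isometries of $X$ act on null vectors. Left translation by $(u,v)$ and rotation about the origin act by the matrices
\[
\begin{bmatrix}1&0&0\\u&\operatorname{id}&0\\v&\overline u&1\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}\mu&0&0\\0&U&0\\0&0&\mu\end{bmatrix},
\]
where $\norm{\mu}=1$ and $U$ is unitary. The action of an isometry preserves both $\norm{q(w)}$ and $\norm{\langle w,w'\rangle}$.\footnote{For $k=\CC$ this includes complex conjugation, applied to each coordinate. We need neither linearity nor a classification of isometries. By \eqref{eq:distance}, any isometry $\gamma$ acts with these two properties if we send $(1,x)q$ to $(1,\gamma x)q$ and fix each $(0,0,p)$.} The \emph{Kor\'anyi inversion} is $\iota_0(q,r,p)=(-p,r,-q)$, which preserves the Minkowski product. An \emph{inversion} is a map $\iota=A\iota_0$, where $A$ is an isometry fixing $0$.

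An \emph{Iwasawa CF} is specified by $X$, an inversion $\iota$, and a discrete group $\Zee$ of isometries of $X$, whose elements are the digits. Its \emph{modular group} is $\Mod=\langle\Zee,\iota\rangle$. For $a\in\Zee$ we set $T_a=a^{-1}\iota\in\Mod$. By the previous paragraph, for all null vectors $w,w'$ we have
\begin{align}
\norm{\langle Mw,Mw'\rangle}&=\norm{\langle w,w'\rangle}&&\text{for }M\in\Mod,\label{eq:invariance}\\
\norm{q(T_aw)}&=\norm{p(w)}&&\text{for }a\in\Zee.\label{eq:swap}
\end{align}

\begin{defi}[Integrality Condition]
The CF is \emph{integral} if some discrete ring $R\subset k$ contains $q(Me)$ and $p(Me)$ for every $M\in\Mod$.
\end{defi}

A discrete ring has no element of norm strictly between $0$ and $1$, since the powers of such an element would accumulate at $0$. So an integral CF satisfies
\begin{equation}\label{eq:gap}
\norm{q(Me)},\ \norm{p(Me)}\in\{0\}\cup[1,\infty)\qquad\text{for }M\in\Mod.
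\end{equation}
This is the only consequence of integrality that we use.

Given digits $a_1,a_2,\ldots\in\Zee$, the $n$th convergent is $c_n=T_{a_1}^{-1}\cdots T_{a_n}^{-1}0\in X\cup\{\infty\}$. We attach to it a representing vector and a height:
\begin{equation}\label{eq:height}
w_n=T_{a_1}^{-1}\cdots T_{a_n}^{-1}e,\qquad h_n=\norm{q(w_n)}^{1/2}.
\end{equation}
Empty compositions are the identity, so $c_0=0$, $w_0=e$, and $h_0=1$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $(X,\iota,\Zee)$ be an integral Iwasawa CF. Let $x_0\in X$ and $a_1,a_2,\ldots\in\Zee$, and suppose that $x_n=T_{a_n}\cdots T_{a_1}x_0$ lies in the open unit ball $B(0,1)$ for every $n\geq0$. Then all of the convergents are finite, and
\[
\lim_{n\to\infty}T_{a_1}^{-1}\cdots T_{a_n}^{-1}0=x_0.
\]
\end{thm}

\begin{proof}[Proof, given Lemmas \ref{lemma:close} and \ref{lemma:apart}]
Fix $\epsilon>0$, and let $I$ be the set of indices $n$ with $d(x_0,c_n)\geq\epsilon$. For distinct $m,n\in I$, the lemmas give
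\[
d(c_m,c_n)\geq\frac{1}{h_mh_n}>d(x_0,c_m)\,d(x_0,c_n)\geq\epsilon^2.
\]
By Lemma \ref{lemma:close}, every $c_n$ lies in the closed ball of radius $1$ about $x_0$. This ball is compact, so $I$ is finite.
\end{proof}

Theorem \ref{thm:main} contains the main theorem of Lukyanenko and Vandehey \cite[Theorem~1.11]{LV}. There, the iterates lie in a set $K\subset B(0,1)$, and one of two further hypotheses is imposed along the unit sphere $\Sph$:
\begin{enumerate}
\item only finitely many $s\in\overline K\cap\Sph$ are sent back into $\overline K\cap\Sph$ by some $\gamma\iota$ with $\gamma\in\Zee$; or
\item $k=\R$, and $\iota$ and $\Zee$ satisfy a compatibility condition on $\Sph$, called \emph{sphere-normalizing}.
\end{enumerate}
Neither plays a role here.

Replacing compactness with a volume count gives a bound that depends only on the space. Let $D=(N+2)\dim_\R k-2$ be the homogeneous dimension of $X$.

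\begin{cor}\label{cor:count}
Under the hypotheses of Theorem \ref{thm:main}, for each $\epsilon>0$ there are at most $(1+2/\epsilon)^D$ indices $n$ with $d(x_0,c_n)\geq\epsilon$.
\end{cor}

We deduce Theorem \ref{thm:DA} and Corollary \ref{cor:count} in Section \ref{sec:consequences}.

\subsection{Examples}

The first example satisfies neither (1) nor (2). The second shows that Corollary \ref{cor:count} has the right order of magnitude on the real line.

\begin{example}
On the Heisenberg group $\X^1_\CC$, take $\iota=\iota_0$, and let $\Zee$ consist of the translations by points $(u,v)$ with $u,v\in\Z[i]$. Every matrix in $\Mod$ has entries in $\Z[i]$, so the CF is integral. Thus any choice of digits that keeps the iterates in $K=B(0,1)$ gives a convergent expansion. Hypothesis (2) fails because $k=\CC$. Hypothesis (1) fails because $\iota$ preserves $\Sph$, and translation by $(0,i)$ sends the whole circle $\{\norm{u}^2=\sqrt3,\ v=(\sqrt3-i)/2\}\subset\Sph$ into $\Sph$.
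\end{example}

\begin{example}
On $\R$, with $\iota(x)=1/x$ and $\Zee=\Z$, let $x_0=1-1/t$ for a large irrational $t$. Choose $a_n=2(-1)^{n-1}$ for $1\leq n<t-1$, and nearest-integer digits afterwards. For $n<t-1$ we get $x_n=(-1)^n\bigl(1-\frac1{t-n}\bigr)$ and $c_n=1-\frac1{n+1}$. Given $\epsilon$, once $t$ is large enough there are at least $1/\epsilon-1$ indices with $\norm{x_0-c_n}\geq\epsilon$. The corollary allows $1+2/\epsilon$.
\end{example}

\section{Proof of Lemma \ref{lemma:close}}\label{sec:close}

No iterate $x_j$ equals $0$, since $x_{j+1}$ would then be $\infty$. Thus $0<\Norm{x_j}<1$ for all $j$.

Write $x_0=(u,v)$, and set $z_0=(1,u,v)$ and $z_j=T_{a_j}z_{j-1}$. Since $z_j$ represents $x_j$, we have $\norm{p(z_j)}=\Norm{x_j}^2\norm{q(z_j)}$. We also have $q(z_0)=1$, and $\norm{q(z_{j+1})}=\norm{p(z_j)}$ by \eqref{eq:swap}. The map $T_{a_n}\cdots T_{a_1}$ sends $z_0$ to $z_n$ and $w_n$ to $e$, so \eqref{eq:invariance} gives
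\begin{equation}\label{eq:product}
\norm{\langle z_0,w_n\rangle}=\norm{\langle z_n,e\rangle}=\norm{p(z_n)}=\prod_{j=0}^n\Norm{x_j}^2\in(0,1).
\end{equation}
If $q(w_n)$ were $0$, then we would have $w_n=(0,0,p(w_n))$, and the left side of \eqref{eq:product} would equal $\norm{p(w_n)}$, contradicting \eqref{eq:gap}. So $c_n$ is finite, and $h_n\geq1$ by \eqref{eq:gap}. Finally, by \eqref{eq:distance} the left side of \eqref{eq:product} equals $h_n^2\,d(x_0,c_n)^2$, so $0<d(x_0,c_n)<1/h_n$. \qed

\section{Proof of Lemma \ref{lemma:apart}}\label{sec:apart}

Let $m<n$, and set $w=T_{a_{m+2}}^{-1}\cdots T_{a_n}^{-1}e$, with $w=e$ when $n=m+1$. The point $x_{m+1}$ and the digits $a_{m+2},a_{m+3},\ldots$ again satisfy the hypotheses of Theorem \ref{thm:main}, and $w$ is the vector attached to their convergent of index $n-m-1$. Hence $\norm{q(w)}\geq1$ by Lemma \ref{lemma:close}.

The map $T_{a_m}\cdots T_{a_1}$ sends $w_m$ to $e$ and $w_n$ to $T_{a_{m+1}}^{-1}w$. Using \eqref{eq:distance}, \eqref{eq:invariance}, and \eqref{eq:swap} in turn, we obtain
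\[
h_m^2h_n^2\,d(c_m,c_n)^2=\norm{\langle w_m,w_n\rangle}=\bigl|\langle e,T_{a_{m+1}}^{-1}w\rangle\bigr|=\bigl|p(T_{a_{m+1}}^{-1}w)\bigr|=\norm{q(w)}\geq1.
\]
This proves the lemma, and completes the proof of Theorem \ref{thm:main}. \qed

\section{Proofs of Theorem \ref{thm:DA} and Corollary \ref{cor:count}}\label{sec:consequences}

\begin{proof}[Proof of Theorem \ref{thm:DA}]
We check that this is an integral Iwasawa CF over $\R$. View $k$ as $\R^N$ with the Euclidean dot product. The map $x\mapsto(\sqrt2\,x,\norm{x}^2)$ is an isometry from $k$ onto $\X^N_\R$. Translation by $a\in\Zee$ and the inversion $x\mapsto x^{-1}=\overline x/\norm{x}^2$ act on null vectors by
\begin{align*}
(q,\sqrt2\,r,p)&\mapsto\bigl(q,\ \sqrt2\,(r+qa),\ p+2\,a\cdot r+\norm{a}^2q\bigr),\\
(q,\sqrt2\,r,p)&\mapsto\bigl(-p,\ -\sqrt2\,\overline r,\ -q\bigr),
\end{align*}
respectively. The second map is $A\iota_0$ with $Ax=-\overline x$.

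The discrete ring $\Zee\cap\R$ has the form $t\Z$ with $t^2\in t\Z$, so it lies in $\Z$. For $a,r\in\Zee$, it follows that $\norm{a}^2=a\overline a$ and $2\,a\cdot r=\norm{a+r}^2-\norm{a}^2-\norm{r}^2$ are integers. The maps above, which include their own inverses, therefore preserve the conditions $q,p\in\Z$ and $r\in\Zee$. The vector $e$ satisfies these conditions, so the CF is integral with $R=\Z$.

Theorem \ref{thm:main} now gives $c_n\to x_0$. Applied to $x_j$, it also shows that each $T_{a_{j+1}}^{-1}\cdots T_{a_n}^{-1}0$ is finite, so no division by zero occurs in \eqref{eq:convergents}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
For non-zero $y,y'\in X$, the definition of $\iota_0$ and \eqref{eq:distance} give the familiar identities
\[
\Norm{\iota_0y}=\frac1{\Norm{y}},\qquad d(\iota_0y,\iota_0y')=\frac{d(y,y')}{\Norm{y}\Norm{y'}}.
\]
Let $g$ be the left translation taking $x_0$ to $0$, and set $y_n=\iota_0gc_n$. These points are finite because $c_n\neq x_0$. We have $\Norm{y_n}=1/d(x_0,c_n)$, and \eqref{eq:key} says exactly that $d(y_m,y_n)>1$ for $m\neq n$. So the balls $B(y_n,1/2)$ with $d(x_0,c_n)\geq\epsilon$ are disjoint and lie in $B(0,1/\epsilon+1/2)$.

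Lebesgue measure in the coordinates $(u,\Im v)$ is left-invariant. The dilation $(u,v)\mapsto(\rho u,\rho^2v)$ multiplies distances by $\rho$ and measure by $\rho^D$. A ball of radius $\rho$ therefore has measure proportional to $\rho^D$, and comparing measures gives the bound $(1+2/\epsilon)^D$.
\end{proof}

\end{document}
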